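\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{rmrk}{Remark}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\Fq}{\mathbb{F}_{q}}

\begin{document}
\title{Bandwidth Adaptive \& Error Resilient MBR Codes\\ by Polynomial Interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A regenerating code is bandwidth adaptive and error resilient if the number of helpers can be chosen anew in each repair, and both repair and data reconstruction tolerate a given number of adversarial nodes. Mahdaviani, Khisti, and Mohajer determined the storage capacity of such codes at the minimum bandwidth (MBR) point. We give a short and self-contained proof of their theorem, for both exact and functional repair. The storage code is a plain concatenation of Product Matrix codes. We observe that, when the symbols of a failed node are read as the coefficients of a single polynomial, every helper can evaluate this polynomial on its own set of points. Repair from any number of helpers is then ordinary interpolation, which replaces the determinant analysis of the original proof. The converse is a counting argument. A second repair scheme, based on a short induction, shows in addition that any field with at least as many elements as there are nodes suffices, with no increase in the node size.
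\end{abstract}

\section{Introduction}

A distributed storage system keeps a file of $F$ symbols on $n$ nodes, each holding $\alpha$ symbols. In the regenerating codes of Dimakis \emph{et al.} \cite{Dimakis}, any $k$ nodes suffice for \emph{data reconstruction}, and a failed node is \emph{repaired} by downloading $\beta$ symbols from each of any $d$ surviving nodes, called \emph{helpers}. There is a trade-off between $\alpha$ and the total repair bandwidth $\gamma=d\beta$. At its \emph{minimum bandwidth regenerating} (MBR) end, the Product Matrix (PM) codes \cite{PM} are optimal, and they restore the lost data exactly.

Mahdaviani, Khisti, and Mohajer \cite{MKM} added two requirements to this model. The number of helpers is picked from a set $D$ at the time of repair, and up to $b$ nodes may supply arbitrary data. They proved that a single code attains the minimum repair bandwidth for all $d\in D$, while storing as much as the best code designed for the smallest $d$ alone.

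The difficult part of this theorem is the repair scheme. For each $d\in D$, a helper may send only $\alpha/(d-2b)$ symbols, and yet \emph{every} $d-2b$ of the $d$ messages must determine the lost node. Two schemes are given in \cite{MKM}. The first depends on the non-singularity of a family of $\alpha\times\alpha$ matrices. This is proved by isolating an extremal permutation in the expansion of the determinant, over a field whose size is super-exponential in $\alpha$. The second is designed for small fields. It merges segments of data over several rounds, tracks three kinds of entries from round to round, and puts further divisibility conditions on $\alpha$.

In this work we show that the required property follows from the fact that a polynomial of degree less than $\alpha$ is determined by $\alpha$ of its values. The repair scheme consists of the single identity (\ref{eq_key}) below. The next two sections review earlier work and state the model and the results. Sections \ref{Sec_First} and \ref{Sec_Capacity} contain the proof. Section \ref{Sec_Small} is needed only to lower the field size to $n$.

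\section{Background and Related Works}

\subsection{Background on Error Resiliency}

For a fixed number of helpers, Pawar \emph{et al.} \cite{Pawar} bounded the capacity in the presence of an omniscient adversary, by combining the cut-set argument of \cite{Dimakis} with that of the Singleton bound. Rashmi \emph{et al.} \cite{RSRK} showed that PM codes are optimal in this setting. As in these works, we treat errors through minimum distance. Our converse uses the same sequence of repairs as \cite{Dimakis,MKM}, and only its presentation differs: we count files directly, with no genie and no information flow graph. Graph-free proofs of the error-free cut-set bound, written in terms of entropy, can be found in \cite{Shah,PatraBarg}.

\subsection{Background on Bandwidth Adaptive Repair}

A variable number of helpers has been studied for functional repair \cite{Kermarrec}, and for exact repair at the minimum storage point \cite{YeBarg,MMK}. For the error resilient MBR case we know of no proof other than the one in \cite{MKM}.

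The closest work in technique concerns the recovery of a whole message from parts of the nodes' contents. This includes communication efficient secret sharing \cite{Huang} and, above all, the \emph{fractional decoding} of Tamo, Ye, and Barg \cite{TYB}. They arrange for the downloaded symbols to form an MDS code in two ways: by puncturing the symbols of a folded Reed--Solomon code, and by combining several polynomials into fewer polynomials of higher degree. Our two repair schemes bring these two ideas to MBR repair. Remark \ref{Rmrk_TYB} gives a more detailed comparison.

The other tools are also known. Symmetric bivariate polynomials come from key distribution \cite{Blom,Blundo}, and here they merely describe the PM code. The substitution $y=x^{z}$, which relates interleaved and folded Reed--Solomon codes, goes back at least to \cite{Krachkovsky}. It also underlies the locally recoverable codes of \cite{TamoBarg}, which were combined with PM codes in \cite{Krishnan} to obtain locality. Our contribution is the observation that these tools settle the adaptive repair problem, together with the construction in Lemma \ref{Lem_Packing}. No result from these papers is assumed in the proofs.

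\section{Model and Results}

\subsection{Model}

We use the model of \cite{MKM}. All symbols belong to a finite field $\Fq$. Let $D$ be a set of integers with smallest element $d_{\min}$, and assume throughout that
\begin{align}
0\leq 2b<k\leq d_{\min},\qquad \max D\leq n-1. \nonumber
\end{align}

\begin{defn}[BAER Code]
A \emph{bandwidth adaptive and error resilient} (BAER) code with parameters $n$, $k$, $D$, $b$, $\alpha$, $\gamma(\cdot)$ stores an arbitrary file from $\Fq^{F}$ on $n$ nodes of $\alpha$ symbols each, and supports any sequence of the following operations.
\begin{itemize}
\item \emph{Data reconstruction:} any $k$ nodes send their contents, and the file is recovered.
\item \emph{Repair:} for any $d\in D$, any $d$ nodes other than the failed one send $\beta(d)=\gamma(d)/d$ symbols each, computed from their own contents. The content of the replacement node is computed from these messages.
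\end{itemize}
An adversary who knows the file controls up to $b$ nodes. Every operation must have the same outcome as it would have without the adversary. The largest possible $F$ is the \emph{total storage capacity}.
\end{defn}

The repair is \emph{exact} if the replacement always stores the lost content, and \emph{functional} if this is not required. The rules of the code need not be linear, and may depend on which nodes take part in the current and earlier operations. A code has \emph{zero per node redundancy} if no node's content can be losslessly represented by fewer than $\alpha$ symbols.

The adversary enters our proofs only through the following standard criterion.

\begin{lem}\label{Lem_Distance}
Consider an operation that contacts $a$ nodes, after a fixed sequence of repairs. It can be performed correctly against the adversary if and only if every $a-2b$ of the error-free responses determine its error-free outcome.
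\end{lem}

\begin{proof}
Correct decoding is impossible exactly when some received tuple is within Hamming distance $b$ of the error-free responses for two files with different outcomes. Two tuples are both within distance $b$ of a third if and only if they differ in at most $2b$ positions. The adversary can create such a third tuple for either file while remaining passive in all earlier operations.
\end{proof}

\subsection{Main Results}

As in \cite{MKM}, the node size in the MBR case is any positive integer satisfying
\begin{align}\label{eq_alpha}
(d-2b)\mid\alpha\quad\text{for all } d\in D.
\end{align}
We write
\begin{align}
\lambda=d_{\min}-2b,\qquad \kappa=k-2b,\qquad z=\alpha/\lambda. \nonumber
\end{align}
The following are Theorems 2 and 3 of \cite{MKM}, with the field size made explicit.

\begin{thm}\label{Thm_Bandwidth}
Assume (\ref{eq_alpha}) and $q\geq n$. Among BAER codes with zero per node redundancy, the minimum total repair bandwidth is
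\begin{align}\label{eq_gamma}
\gamma_{\mathrm{MBR}}(d)=\frac{\alpha d}{d-2b},
\end{align}
and one code attains it for all $d\in D$ simultaneously.
\end{thm}

\begin{thm}\label{Thm_Capacity}
Every BAER code, over any finite field and with exact or functional repair, satisfies
\begin{align}\label{eq_upper}
F\leq\sum_{j=0}^{k-2b-1}\min\left(\alpha,\ \min_{d\in D}\,(d-2b-j)\frac{\gamma(d)}{d}\right).
\end{align}
If (\ref{eq_alpha}) holds and $q\geq n$, the total storage capacity for $\gamma=\gamma_{\mathrm{MBR}}$, with either kind of repair, is
\begin{align}\label{eq_FMBR}
F_{\mathrm{MBR}}=z\sum_{j=0}^{\kappa-1}(\lambda-j)
=\frac{\alpha(k-2b)}{d_{\min}-2b}\left(d_{\min}-b-\frac{k-1}{2}\right).
\end{align}
\end{thm}

In \cite{MKM} the code designer chooses the field, and the size shown to suffice for a general $\alpha$ satisfying (\ref{eq_alpha}) is about $(\alpha!)^{\alpha^{2}n(1+z^{2})}$. Our first scheme works whenever $q>nz$ and $z\mid q-1$, so it already yields the theorems as stated there. The second works for every $q\geq n$.

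\section{First Coding Scheme}\label{Sec_First}

\subsection{Encoding for Storage}\label{Subsec_Storage}

Let $\mathcal{S}$ be the space of polynomials
\begin{align}
S(x,y)=\sum_{0\leq i,j<\lambda}s_{ij}x^{i}y^{j},\qquad s_{ij}=s_{ji},\qquad s_{ij}=0~\text{ if }\min(i,j)\geq\kappa. \nonumber
\end{align}
The matrices $(s_{ij})$ are the message matrices of the PM MBR code \cite{PM}. The free coefficients are those with $j<\kappa$ and $j\leq i<\lambda$, so $\dim\mathcal{S}=\sum_{j<\kappa}(\lambda-j)$. We may therefore identify a file of $F_{\mathrm{MBR}}$ symbols with a tuple $(S_{1},\ldots,S_{z})\in\mathcal{S}^{z}$.

Choose distinct $e_{1},\ldots,e_{n}\in\Fq$. Node $\ell$ stores the $z\lambda=\alpha$ coefficients of
\begin{align}
p_{\ell,i}(y)=S_{i}(e_{\ell},y),\qquad i=1,\ldots,z. \nonumber
\end{align}
By symmetry, any two nodes $f$ and $h$ satisfy
\begin{align}\label{eq_symmetry}
p_{f,i}(e_{h})=p_{h,i}(e_{f}).
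\end{align}

\subsection{Data Reconstruction}

\begin{lem}\label{Lem_Reconstruction}
The contents of any $\kappa=k-2b$ nodes determine the file.
\end{lem}

\begin{proof}
By linearity, it suffices to show that $S\in\mathcal{S}$ is zero if $S(e_{\ell},y)=0$ for $\kappa$ nodes $\ell$. Let $g(x)$ be the product of the corresponding factors $x-e_{\ell}$. Then $g(x)$ divides $S$, and by symmetry so does $g(y)$. These are coprime, so $g(x)g(y)$ divides $S$. If $S$ were non-zero, its lexicographically leading monomial would be divisible by $x^{\kappa}y^{\kappa}$, which the definition of $\mathcal{S}$ forbids.
\end{proof}

\subsection{Repair Scheme}

In this subsection only, let $q>nz$ and $z\mid q-1$. Suitable powers of any prime not dividing $z$ have these properties. Since $\Fq^{*}$ is cyclic, it contains $(q-1)/z\geq n$ distinct $z^{\text{th}}$ powers, each with exactly $z$ roots. Take $e_{1},\ldots,e_{n}$ among these powers.

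The $\alpha$ symbols of a failed node $f$ are the coefficients of
\begin{align}
P_{f}(x)=\sum_{i=1}^{z}x^{i-1}p_{f,i}(x^{z}),\qquad \deg P_{f}<\alpha. \nonumber
\end{align}
If $\omega^{z}=e_{h}$, then (\ref{eq_symmetry}) gives
\begin{align}\label{eq_key}
P_{f}(\omega)=\sum_{i=1}^{z}\omega^{i-1}p_{h,i}(e_{f}),
\end{align}
which node $h$ can compute from its own content. In a repair with $d$ helpers, helper $h$ sends $P_{f}(\omega)$ for $\alpha/(d-2b)\leq z$ fixed roots $\omega$ of $x^{z}-e_{h}$.

\begin{lem}\label{Lem_Repair}
The messages of any $d-2b$ helpers determine the content of node $f$.
\end{lem}

\begin{proof}
Different helpers use different points, because the $e_{h}$ are distinct. Hence these messages are the values of $P_{f}$ at $\alpha$ distinct points, and $\deg P_{f}<\alpha$.
\end{proof}

\begin{example}\label{Ex_First}
Take $n=6$, $k=3$, $D=\{4,5\}$, $b=1$, and $\alpha=6$, as in \cite{MKM}. Then $z=3$, and the $e_{h}$ can be the six non-zero cubes in $\mathbb{F}_{19}$. Four helpers send three values of $P_{f}$ each. These form a word of a $[12,6]$ Reed--Solomon code, which corrects the three errors that one helper can cause. Five helpers send two values each, and the resulting $[10,6]$ code corrects two errors.
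\end{example}

\section{An Alternative Repair Scheme with Small Field Size}\label{Sec_Small}

We now assume only that $q\geq n$. The storage code of Section \ref{Subsec_Storage} and Lemma \ref{Lem_Reconstruction} remain valid, with arbitrary distinct $e_{1},\ldots,e_{n}$.

\subsection{Preliminaries for the Repair Procedure}

Let $V_{m}$ denote the space of polynomials in $\Fq[x]$ of degree less than $m$, including zero. The next lemma packs elements of $V_{\lambda}$ into as few elements of $V_{m}$ as dimension allows. The polynomials are placed one after another, and a polynomial that does not fit is used twice.

\begin{lem}\label{Lem_Packing}
Let $m\geq\lambda$, $z\geq1$, and $t=\lceil z\lambda/m\rceil$. There is a $t\times z$ matrix $A(x)$ over $\Fq[x]$ such that $\underline{p}\mapsto\underline{r}=A\underline{p}$ maps $V_{\lambda}^{z}$ injectively into $V_{m}^{t}$.
\end{lem}

\begin{proof}
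Write $z\lambda=(t-1)m+u$ with $1\leq u\leq m$. We use induction on $z$, and maintain the additional property
\begin{align}\label{eq_invariant}
r_{1}=\cdots=r_{t-1}=0\quad\Longrightarrow\quad r_{t}\in V_{u}.
\end{align}
For $z=1$ take $r_{1}=p_{1}$. To add one more input $p\in V_{\lambda}$, keep $r_{1},\ldots,r_{t-1}$ and modify $r_{t}$ as below. In both cases the new outputs lie in $V_{m}$. In checking (\ref{eq_invariant}) and the triviality of the kernel, we may assume that $r_{1}=\cdots=r_{t-1}=0$, so that $r_{t}\in V_{u}$.

\emph{Case $u+\lambda\leq m$.} The new parameters are $(t,u+\lambda)$. Replace $r_{t}$ by $r_{t}+x^{u}p$. This lies in $V_{u+\lambda}$, and it vanishes only if $r_{t}=p=0$.

\emph{Case $u+\lambda>m$.} The new parameters are $(t+1,u+\lambda-m)$. Replace $r_{t}$ by the two outputs $r_{t}+x^{m-\lambda}p$ and $p$. If the first vanishes, then $p\in V_{u+\lambda-m}$. If both vanish, then $r_{t}=p=0$.

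Thus (\ref{eq_invariant}) is preserved. Moreover, if all new outputs vanish, so do $p$ and all old outputs, and hence all inputs.
\end{proof}

\subsection{Repair Scheme}

For $d\in D$, apply Lemma \ref{Lem_Packing} with $m=d-2b$, so that $t=\alpha/(d-2b)$ by (\ref{eq_alpha}). To repair node $f$, helper $h$ sends the $t$ symbols
\begin{align}
A(e_{h})\,\big[p_{h,1}(e_{f}),\ldots,p_{h,z}(e_{f})\big]^{\intercal}. \nonumber
\end{align}

\begin{lem}\label{Lem_RepairSmall}
The messages of any $d-2b$ helpers determine the content of node $f$.
\end{lem}

\begin{proof}
Let $\underline{r}=A\,[p_{f,1},\ldots,p_{f,z}]^{\intercal}\in V_{m}^{t}$. By (\ref{eq_symmetry}), the message of helper $h$ is $\underline{r}(e_{h})$. Any $m$ messages determine $\underline{r}$ by interpolation, and $\underline{r}$ determines the $p_{f,i}$ by Lemma \ref{Lem_Packing}.
\end{proof}

\begin{example}
For the parameters of Example \ref{Ex_First} we can now use $\mathbb{F}_{7}$. With $d=5$, the construction gives $r_{1}=p_{1}+xp_{2}$ and $r_{2}=p_{2}+xp_{3}$. Helper $h$ computes $v_{i}=p_{h,i}(e_{f})$, and sends $v_{1}+e_{h}v_{2}$ and $v_{2}+e_{h}v_{3}$.
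\end{example}

\begin{rmrk}\label{Rmrk_TYB}
When $m\mid z\lambda$, which is the case used here, a matrix as in Lemma \ref{Lem_Packing} can also be obtained from \cite[Sec.~IV]{TYB}, where the entries are powers of annihilator polynomials of disjoint subsets of $\Fq$. Our matrix has only zeros and monomials as entries, and needs no divisibility assumption. The overlapping sum in the second case resembles the merge operator of \cite{MKM}. There the overlap is left for later rounds, whereas here it is passed straight to the next output.
\end{rmrk}

\section{Total Storage Capacity}\label{Sec_Capacity}

\subsection{Lower Bound}

\begin{cor}\label{Cor_Achievable}
Assume (\ref{eq_alpha}). Either repair scheme, over the fields allowed for it, gives an exact repair BAER code with $\gamma=\gamma_{\mathrm{MBR}}$, $F=F_{\mathrm{MBR}}$, and zero per node redundancy.
\end{cor}

\begin{proof}
The criterion of Lemma \ref{Lem_Distance} holds for data reconstruction by Lemma \ref{Lem_Reconstruction}, and for exact repair by Lemma \ref{Lem_Repair} or Lemma \ref{Lem_RepairSmall}. Each repair restores the original content, so this remains true after any number of repairs. Finally, $\mathcal{S}$ contains $1$ and $x^{j}+y^{j}$ for $1\leq j<\lambda$. At $x=e_{\ell}$ these span the polynomials in $y$ of degree less than $\lambda$, so the content of each node takes all $q^{\alpha}$ values.
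\end{proof}

\subsection{Upper Bound}

\begin{proof}[Proof of Theorem \ref{Thm_Bandwidth}]
By Lemma \ref{Lem_Distance}, the content of a replacement node is determined by $(d-2b)\beta(d)$ symbols. Zero per node redundancy forces $(d-2b)\beta(d)\geq\alpha$, that is, $\gamma(d)\geq\gamma_{\mathrm{MBR}}(d)$. Corollary \ref{Cor_Achievable} gives equality for all $d\in D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm_Capacity}]
For $0\leq j<\kappa$, let $d^{(j)}\in D$ minimize $(d-2b-j)\beta(d)$. With no errors present, repair nodes $1,\ldots,\kappa$ in this order. For node $j+1$, use a fixed set of $d^{(j)}$ helpers that includes the already replaced nodes $1,\ldots,j$. During this repair, record the shorter of the following two strings:
\begin{itemize}
\item the $\alpha$ symbols of the new node $j+1$;
\item the messages of a fixed set of $d^{(j)}-2b-j$ helpers outside $\{1,\ldots,j\}$.
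\end{itemize}
The total length of the record is the right-hand side of (\ref{eq_upper}).

The record determines the new contents of nodes $1,\ldots,\kappa$ in turn. Indeed, suppose the first $j$ are known. Either the next one was recorded, or we know $d^{(j)}-2b$ of the messages sent to it, namely the recorded ones and those of nodes $1,\ldots,j$. These determine it by Lemma \ref{Lem_Distance}. The same lemma, applied to data reconstruction from nodes $1,\ldots,k$, shows that the $\kappa=k-2b$ new contents determine the file. Hence the $q^{F}$ files have distinct records, which proves (\ref{eq_upper}).

For $\gamma=\gamma_{\mathrm{MBR}}$, the quantity
\begin{align}
(d-2b-j)\beta(d)=\alpha\left(1-\frac{j}{d-2b}\right) \nonumber
\end{align}
is at most $\alpha$ and is smallest at $d=d_{\min}$, where it equals $z(\lambda-j)$. So (\ref{eq_upper}) becomes $F\leq F_{\mathrm{MBR}}$, and Corollary \ref{Cor_Achievable} attains this with exact repair.
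\end{proof}

\begin{rmrk}
The code is also optimal in the Pareto sense of \cite{MKM}. Suppose that a code with $\alpha'\leq\alpha$ and $\gamma'\leq\gamma_{\mathrm{MBR}}$ stores $F_{\mathrm{MBR}}$ symbols. The $j^{\text{th}}$ term of its bound (\ref{eq_upper}) is at most $z(\lambda-j)$, so equality holds for every $j$. The term $j=0$ then gives $\alpha'=\alpha$ and $\gamma'=\gamma_{\mathrm{MBR}}$.
\end{rmrk}

\section{Conclusion}

We derived the minimum repair bandwidth and the MBR capacity of BAER codes, along with the general upper bound, using only interpolation and counting. A concatenation of PM codes is optimal for all $d\in D$ at once, and its repair reduces to Reed--Solomon decoding. This holds for every node size satisfying (\ref{eq_alpha}), over every finite field with at least $n$ elements.

\end{document}
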